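\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\kvec{{\boldsymbol{k}}}
\def\xvec{{\boldsymbol{x}}}
\def\one{{\boldsymbol{1}}}
\def\kmax{k_{\mathrm{max}}}
\def\kmin{k_{\mathrm{min}}}
\def\xmax{x_{\mathrm{max}}}
\def\Hrk{\mathcal{H}_r(\kvec)}
\def\Hrkx{\mathcal{H}_r(\kvec,X)}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\wt{\operatorname{wt}}
\def\tp{^{\mathsf T}}

\title{Enumerating uniform hypergraphs with given degrees\\ and a positive density of forbidden edges}
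\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kvec=(k_1,\ldots,k_n)$ be a sequence of positive integers with sum $M$ and maximum $\kmax$, let $r\geq 3$ divide $M$, and let $X$ be an $r$-uniform hypergraph with maximum degree $\xmax$. We prove an asymptotic formula for the number of simple $r$-uniform hypergraphs with degree sequence $\kvec$ which share no edge with $X$. It is valid when $r^4\kmax=o(M)$ and $(r+1)!\,\kmax^{r-1}(\kmax+\xmax)\leq cM^{r-1}$, where $c>0$ is an absolute constant. For fixed $r$ this range is best possible up to the constant.

For fixed $r$ we also prove the formula without any smallness assumption on $X$, provided that the allowed edges are well connected and carry an evenly spread fractional solution. If the degrees are of the same order, this covers sparse and dense degree sequences alike. As applications, we count regular factors of dense regular hypergraphs and perfect matchings of Dirac hypergraphs, in both cases with relative error $O(1/n)$.
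\end{abstract}

\section{Introduction}

Many questions about a random hypergraph with given degrees reduce to counting the hypergraphs with given degrees which avoid a specified set of edges. Aldosari and Greenhill~\cite{AG} did this when the degrees are small and the forbidden edges are so few that a random hypergraph almost surely misses them all. Here we allow the degrees to be large and irregular, and we allow a positive proportion of all possible edges to be forbidden.

All hypergraphs are simple and $r$-uniform, with $r\geq 3$. Let $V=\{1,\ldots,n\}$, and let $\kvec=(k_v)_{v\in V}$ be a sequence of positive integers with maximum $\kmax$, minimum $\kmin$ and sum $M=rm$, where $m$ is an integer. (Vertices of degree zero can be deleted in advance.) Let $X$ be a hypergraph on $V$ with $t$ edges, degree sequence $\xvec$ and maximum degree $\xmax$. Its edges are \emph{forbidden}, and $\cA$ denotes the set of all other $r$-subsets of $V$. Write $\Hrk$ for the set of hypergraphs on $V$ with degree sequence $\kvec$, and $\Hrkx$ for the set of those whose edges all lie in $\cA$.

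We identify a multiset of vertices with its column vector of multiplicities. Thus a vertex is a unit vector and an edge is a $0$--$1$ vector. For an $r$-set $e$, put
\[
\omega_e=\frac{(r-1)!}{M^{r-1}}\prod_{v\in e}k_v .
\]
A \emph{fractional realisation} is a vector $(q_e)\in[0,1]^{\cA}$ with $\sum_{e\ni v}q_e=k_v$ for all $v$. If one exists then there is a unique fractional realisation $(\lambda_e)$ which maximises the entropy
\[
S=-\sum_{e\in\cA}\bigl(\lambda_e\log\lambda_e+(1-\lambda_e)\log(1-\lambda_e)\bigr).
\]
Using this maximiser, define
\begin{equation}\label{F}
\Sigma=\sum_{e\in\cA}\lambda_e(1-\lambda_e)\,e\,e\tp,
\qquad
F(\kvec,X)=\frac{r\,\ee^{S}}{\sqrt{\det\Sigma}}\;\prod_{v\in V}\frac{k_v^{k_v+1/2}\,\ee^{-k_v}}{k_v!}.
\end{equation}
It is part of each theorem below that $(\lambda_e)$ exists and that $\det\Sigma>0$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Suppose that $r\geq 3$ and
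\begin{equation}\label{hyp}
r^4\kmax\leq cM,\qquad (r+1)!\,\kmax^{r-1}(\kmax+\xmax)\leq cM^{r-1}.
\end{equation}
Then
\[
|\Hrkx|=F(\kvec,X)\,\exp\left(O\left(\frac{r^4\kmax}{M}\right)\right).
\]
Moreover, a uniformly random element of $\Hrk$ avoids $X$ with probability
\begin{equation}\label{avoid}
\exp\Bigl(-\bigl(1+O(r\sigma)\bigr)\sum_{e\in X}\omega_e\Bigr),
\quad\text{where}\quad
\sigma=\frac{r^2\kmax}{M}+\frac{(r-1)!\,\kmax^{r-1}(\kmax+\xmax)}{M^{r-1}}.
\end{equation}
The implicit constants are absolute.
\end{theorem}

For fixed $r$ and large $M$, the second inequality in \eqref{hyp} implies the first and makes the error term $O(M^{-1/r})$. It is best possible up to the constant. Indeed, when all degrees equal $k$ it reads $k+\xmax\leq cn^{r-1}/(r+1)!$, while $\Hrkx$ is empty once $k+\xmax>\binom{n-1}{r-1}$.

To go beyond a small constant $c$, one has to exclude obstructions to the existence of the hypergraphs being counted. Let $\pi$ be the distribution on $V$ with $\pi_v=k_v/M$. Throughout the paper, $U$ denotes the multiset formed by $r-1$ independent samples from $\pi$. We call $(\kvec,X)$ \emph{$\delta$-robust} if
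\begin{itemize}
\item[(R1)] some fractional realisation satisfies $\delta\omega_e\leq q_e\leq\min\{\omega_e/\delta,\,1-\delta\}$ for all $e\in\cA$, and
\item[(R2)] $\P(u+U\in\cA\text{ and }v+U\in\cA)\geq\delta$ for all $u,v\in V$.
\end{itemize}
For small $\delta$, these conditions permit most $r$-sets to be forbidden.

\begin{theorem}\label{robust}
Fix $r\geq 3$ and $\delta>0$. There is a constant $c=c(r,\delta)>0$ such that the following holds for sufficiently large $M$. Suppose that $(\kvec,X)$ is $\delta$-robust, and that either $\kmax^r\leq cM^{r-1}$ or $\kmax\leq\kmin/\delta$. Then
\[
|\Hrkx|=F(\kvec,X)\,\exp\bigl(O(\kmax/M)\bigr),
\]
where the implicit constant depends only on $r$ and $\delta$.
\end{theorem}

Condition (R2) cannot be omitted. If all degrees are $1$ and $\cA$ consists of the $r$-sets having even intersection with a fixed set of odd size close to $n/2$, then (R1) holds but $\Hrkx$ is empty. Our theorems do not cover sequences for which $\kmax^r>cM^{r-1}$ and $\kmax/\kmin$ is also unbounded, and we do not claim that the dependence on $r$ in Theorem~\ref{main} is optimal.

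\begin{corollary}\label{contain}
Suppose that $\xvec\leq\kvec$, and that $(\kvec,\emptyset)$ and $(\kvec-\xvec,X)$ each satisfy the hypotheses of Theorem~\ref{main} or of Theorem~\ref{robust}. Then $X$ is a subhypergraph of a uniformly random element of $\Hrk$ with probability
\[
\frac{F(\kvec-\xvec,X)}{F(\kvec,\emptyset)}\,\exp\left(O\left(\frac{r^4\kmax}{M-rt}\right)\right).
\]
\end{corollary}

\begin{proof}
Deleting the edges of $X$ is a bijection from $\{H\in\Hrk: X\subseteq H\}$ to $\mathcal{H}_r(\kvec-\xvec,X)$.
\end{proof}

\subsection{History}

For graphs, the enumeration with forbidden edges goes back to McKay~\cite{McK}. His parameter $\kmax(\kmax+\xmax)/M$ is the analogue of the one in \eqref{hyp}.

For hypergraphs with no forbidden edges, Blinovsky and Greenhill~\cite{BG} estimated $|\Hrk|$ when $r^4\kmax^3=o(M)$. Kam\v{c}ev, Liebenau and Wormald~\cite{KLW} went further. For fixed $r$, their result on general sequences needs $\kmax=o(M^{1/3})$ if $r=3$ and $\kmax=o(M^{1/2})$ if $r\geq4$, whereas Theorem~\ref{main} allows $\kmax$ of order $M^{1-1/r}$. They also reached a small constant density for sequences whose entries differ from their mean $k$ by at most $k^{1-\varphi}$, where $\varphi>4/9$. Dense regular hypergraphs were counted by Kuperberg, Lovett and Peled~\cite{KLP}. Greenhill, Isaev, Makai and McKay~\cite{GIMM} treated average degree much larger than $r^4n\log n$, with all the odds $\lambda_e/(1-\lambda_e)$ of the same order. Their formula is \eqref{F} with $X=\emptyset$ and with the last product replaced by $(2\pi)^{-n/2}$. It is a maximum entropy Gaussian approximation in the sense of Barvinok and Hartigan~\cite{BH}. A determinant plays a similar role in McCullagh's approximation~\cite{McC} of the permanent.

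With forbidden edges, the closest result is that of Aldosari and Greenhill~\cite{AG}. Assuming that $r^4\kmax^3=o(M)$ and $t\kmax^3=o(M^2)$, they showed that $X$ is avoided with probability $\exp(O(t\kmax^3/M^2))$, so that the formula of~\cite{BG} is unchanged. Their assumptions imply \eqref{hyp} and $\sum_{e\in X}\omega_e\leq 2t\kmax^3/M^2$, so this is a special case of Theorem~\ref{main}. Kryven, Versendaal and de Vries~\cite{KVV} allow edges of different sizes, again in a range where $X$ affects only the error term. Espuny D\'{\i}az, Joos, K\"uhn and Osthus~\cite{EJKO} studied edge correlations in random regular hypergraphs.

When all degrees are $1$, we are counting the perfect matchings of $\cA$. Above the Dirac threshold, Kwan, Safavi and Wang~\cite{KSW} determined this number up to a factor $\ee^{o(n)}$, extending a theorem of Cuckler and Kahn for graphs. Corollary~\ref{dirac} determines it up to a factor $1+O(1/n)$.

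\subsection{Structure of our argument}

We deform the generating function of the configuration model, whose coefficients are known exactly, into that of a random subset of $\cA$ with edge probabilities $\lambda_e$. The expected degrees stay equal to $\kvec$. The logarithmic derivative of the coefficient of $z^{\kvec}$ is a linear combination of ratios of nearby coefficients, and these ratios satisfy a recurrence. The idea of estimating such ratios from a recurrence by a contraction argument is due to Liebenau and Wormald~\cite{LW}, and was applied to hypergraphs in~\cite{KLW}. Because of the deformation, we need only the first-order correction to the ratios, and only close to $\kvec$.

Section~\ref{s:entropy} estimates $\lambda_e$, and Section~\ref{s:interp} sets up the deformation and the recurrence. In Section~\ref{s:switch}, switchings give a crude bound on the ratios. Section~\ref{s:stable} shows that the recurrence is stable. When $X$ is large there is no evident contraction, and we use a martingale argument instead. The theorems are proved in Section~\ref{s:proof} and applied in Section~\ref{s:apps}.

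Most of the proof treats the following two cases together.
\begin{itemize}
\item[] \textbf{Case I:} \eqref{hyp} holds. Constants are absolute.
\item[] \textbf{Case II:} $(\kvec,X)$ is $\delta$-robust and $\kmax^r\leq cM^{r-1}$. Constants may depend on $r$ and $\delta$.
\end{itemize}
In both cases the constants are independent of $c$, which is chosen last. Taking $c$ small forces $M$ to be large. The remaining case of Theorem~\ref{robust} is dense, and is handled directly in Section~\ref{s:dense}.

We write $|a|$ for the $1$-norm of a vector $a$, and $\|\cdot\|_\infty$ for the maximum norm and its operator norm. Put
\[
\omega_*=\frac{(r-1)!\,\kmax^r}{M^{r-1}},\quad
\eta=\frac{\omega_*}{\kmax},\quad
\zeta=\frac{\omega_*}{\kmax^2},\quad
\varepsilon=\frac{r^2\sqrt{\kmax}}{M},\quad
\ell=\lceil\log^2M\rceil .
\]
For distinct $u,v\in e$ we have
\begin{equation}\label{omega}
\omega_e\leq\omega_*,\qquad \omega_e/k_u\leq\eta,\qquad \omega_e/(k_uk_v)\leq\zeta .
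\end{equation}
In Cases I and II, both $r^2\omega_*$ and $r^4\kmax/M$ tend to zero with $c$. Hence $\eta^2\leq\zeta\leq 2^{4-r}\kmax/M^2$. It follows that, for every fixed $b$,
\begin{equation}\label{small}
r^b\eta=O(\varepsilon),\qquad r^b\zeta=O(\varepsilon^2),\qquad r^2/M\leq\varepsilon\leq M^{-1/4}/r .
\end{equation}
In Case I we also have $r^2\sigma\leq 2c$.

\section{The maximum entropy weights}\label{s:entropy}

We often use the identity $\P(v+U=e)=\omega_e/k_v$, valid for an $r$-set $e$ containing $v$.

\begin{lemma}\label{poincare}
Fix $r$ and $\delta$, and assume \emph{(R2)}. Let $\gamma\in\R^V$ and $b\in\{1,2\}$, and put $I=m^{-1}\sum_{e\in\cA}\omega_e|\gamma\cdot e|^b$. Then some vertex $v$ satisfies
\begin{equation}\label{poin}
|r\gamma_v|^b+\sum_u\pi_u|\gamma_u-\gamma_v|^b=O(I).
\end{equation}
In particular, $\sum_u\pi_u|\gamma_u|^b=O(I)$. Also, \eqref{poin} remains true if every absolute value, including those in $I$, is replaced by the distance to $2\pi\mathbb{Z}$.
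\end{lemma}

\begin{proof}
If $u$ has law $\pi$ then $u+U$ equals $e\in\cA$ with probability $\omega_e/m$. Since $\gamma_u-\gamma_v=\gamma\cdot(u+U)-\gamma\cdot(v+U)$, condition (R2) gives $\sum_{u,v}\pi_u\pi_v|\gamma_u-\gamma_v|^b=O(I)$. Choose $v$ for which the sum in \eqref{poin} is $O(I)$. To bound $|r\gamma_v|^b$, write $r\gamma_v=\gamma\cdot e-\sum_{u\in e}(\gamma_u-\gamma_v)$ and sum over $e\in\cA$ with the weights $\omega_e/m$, whose total is at least $\delta$. The only property of the absolute value that we used is the triangle inequality.
\end{proof}

\begin{lemma}\label{lambda}
In Case I, $\lambda_e=(1+O(r\sigma))\,\omega_e$ for all $e\in\cA$. If $r,\delta$ are fixed and $(\kvec,X)$ is $\delta$-robust, then $\lambda_e=\Theta(\omega_e)$ and $1-\lambda_e=\Theta(1)$. In both situations, if each $e\in\cA$ is selected independently with probability $\lambda_e$, then
\begin{equation}\label{prob}
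\P(\text{the degree sequence is }\kvec)=\ee^{-S}\,|\Hrkx| .
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma\in\R^V$ let $\lambda_e(\gamma)=\omega_e\ee^{\gamma\cdot e}/(1+\omega_e\ee^{\gamma\cdot e})$. The logarithm of the odds of $\lambda_e(\gamma)$ is a linear function of the vector $e$. Suppose that $(\lambda_e(\gamma))$ is a fractional realisation. Then it is the entropy maximiser, by concavity. Moreover $\sum_e(q_e\log\lambda_e+(1-q_e)\log(1-\lambda_e))$ takes the same value $-S$ for every fractional realisation $q$, which gives \eqref{prob}. So it suffices to find such a $\gamma$ and to bound it.

Consider Case I. Let $\Lambda_v(\gamma)=k_v^{-1}\sum_{e\in\cA,\,e\ni v}\lambda_e(\gamma)$, and let
\[
\Gamma_0=\mathrm{Id}+(r-1)\one\pi\tp,\qquad\text{so that}\qquad \Gamma_0^{-1}=\mathrm{Id}-\tfrac{r-1}{r}\one\pi\tp,\qquad \|\Gamma_0^{-1}\|_\infty\leq2 .
\]
We have $\omega_*\leq\sigma$ and
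\begin{equation}\label{notA}
\P(v+U\notin\cA)\leq\tbinom r2\kmax/M+\eta\,\xmax\leq\sigma .
\end{equation}
Hence, for $\|\gamma\|_\infty\leq1/r$,
\[
\Lambda_v(\gamma)=\E\,\ee^{\gamma\cdot(v+U)}+O(\sigma)=1+(\Gamma_0\gamma)_v+O(\sigma+r^2\|\gamma\|_\infty^2).
\]
As $r^2\sigma\leq2c$, the map $\gamma\mapsto\gamma-\Gamma_0^{-1}(\Lambda(\gamma)-\one)$ sends a cube $\|\gamma\|_\infty\leq C\sigma$ into itself, for a suitable constant $C$. Brouwer's theorem gives a point of this cube with $\Lambda(\gamma)=\one$.

Now suppose that $(\kvec,X)$ is $\delta$-robust, with $q$ as in (R1). Put
\[
\Psi(\gamma)=\sum_{e\in\cA}\Psi_e(\gamma\cdot e),\qquad \Psi_e(x)=\log\frac{1+\omega_e\ee^x}{1+\omega_e}-q_ex .
\]
Always $\Psi_e'\geq-\omega_e/\delta$. By (R1) there is a constant $C$ such that $\Psi_e'(x)\geq\delta^2\omega_e/2$ for $x\geq C$, while $\Psi_e'(x)\leq-\delta\omega_e/2$ for $x\leq-C$, and $\Psi'_e(x)=O(\omega_e)$ in between. So $\Psi_e(x)\geq\omega_e(\delta^2|x|/2-O(1))$. By Lemma~\ref{poincare}, $\Psi$ attains its minimum at some $\gamma$, and $\Psi(\gamma)\leq\Psi(0)=0$ gives $\sum_u\pi_u|\gamma_u|=O(1)$. The equation $\nabla\Psi(\gamma)=0$ says that $(\lambda_e(\gamma))$ is a fractional realisation.

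If some $\gamma_v$ exceeded a sufficiently large constant, Markov's inequality would give $\P(\gamma\cdot(v+U)<C)\leq\delta^4/8$. Since $\P(v+U\in\cA)\geq\delta$, we would then have
\[
0=\frac1{k_v}\frac{\partial\Psi}{\partial\gamma_v}\geq\frac\delta2\cdot\frac{\delta^2}2-\frac{\delta^3}8>0 .
\]
So the $\gamma_v$ are bounded above. Then $k_v=\sum_{e\ni v}\lambda_e=O(k_v\ee^{\gamma_v})$ shows that they are bounded below. Finally, $\omega_e\leq1/\delta$ on $\cA$ by (R1), and the estimates follow.
\end{proof}

\section{The interpolation}\label{s:interp}

From here until Section~\ref{s:dense} we assume Case I or Case II. All estimates are uniform in a parameter $s\in[0,1]$. Define the probability generating function
\[
\Phi(z)=\prod_{e\in\cA}(1-s\lambda_e+s\lambda_ez^e)\cdot\exp\Bigl((1-s)\,m\bigl((\pi\cdot z)^r-1\bigr)\Bigr),
\]
where $z^y=\prod_vz_v^{y_v}$. Let $K=\operatorname{diag}(\kvec)$. The corresponding distribution has mean $\kvec$ and covariance matrix
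\[
\Sigma_s=\sum_{e\in\cA}s\lambda_e(1-s\lambda_e)\,e\,e\tp+(1-s)\bigl(K+(r-1)M\pi\pi\tp\bigr).
\]

Let $\nu^0(y)$ be the coefficient of $z^y$ in $m(\pi\cdot z)^r$, so $\nu^0(e)=\omega_e$. Let $o_e=s\lambda_e/(1-s\lambda_e)$. Then $\log\Phi(z)=\sum_y\nu(y)(z^y-1)$, where the signed measure $\nu$ consists of $(1-s)\nu^0$ together with a mass $(-1)^{i-1}o_e^i/i$ at the vector $ie$, for each $e\in\cA$ and $i\geq1$. Computing cumulants gives
\begin{equation}\label{moments}
\sum_y\nu(y)\,y=\kvec,\qquad\sum_y\nu(y)\,y\,y\tp=\Sigma_s .
\end{equation}
For any measure $\mu$ on multisets, put $\mu_v(y)=y_v\mu(y)/k_v$. Then $\nu_v$ has total mass $1$, and $\nu_v^0$ is the law of $v+U$.

Write $\dot\nu=d\nu/ds$. By Lemma~\ref{lambda} there is a constant $C$ such that $|\nu|$ and $|\dot\nu|$ are bounded by the measure $\bar\nu$ which equals $C\nu^0(y)$ when $|y|=r$, equals $(C\omega_e)^i$ at $ie$ for $e\in\cA$ and $i\geq2$, and vanishes elsewhere. Note that
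\begin{equation}\label{tail}
\sum_{|y|=ir}\bar\nu_v(y)\leq Ci\,(C\omega_*)^{i-1}.
\end{equation}
In Case I, Lemma~\ref{lambda} and \eqref{notA} give
\begin{equation}\label{closeI}
\sum_{|y|=r}\bigl(|\nu_v(y)-\nu^0_v(y)|+|\dot\nu_v(y)|\bigr)=O(r\sigma)=O(c/r).
\end{equation}
As $r$ is constant in Case II, in both cases we have
\begin{equation}\label{close}
\sum_y\bigl(|\nu_v(y)-\nu^0_v(y)|+|\dot\nu_v(y)|\bigr)\,(|y|/r)^4=O(1/r).
\end{equation}

\begin{lemma}\label{matrix}
The matrix $\Gamma=K^{-1}\Sigma_s$ is invertible, with $\|\Gamma^{-1}\|_\infty=O(1)$ and $\|\Gamma^{-1}\one\|_\infty=O(1/r)$. All entries of the symmetric matrices
\[
A=K^{-1}(\Sigma_s-K)K^{-1}\qquad\text{and}\qquad B=K^{-1}-\Sigma_s^{-1}=\Gamma^{-1}A
\]
are $O(\varepsilon/r)$.
\end{lemma}

\begin{proof}
We have $\Gamma_{vu}=\sum_y\nu_v(y)y_u$. In Case I, \eqref{tail} and \eqref{closeI} give $\|\Gamma-\Gamma_0\|_\infty=O(c)$, so $\|\Gamma^{-1}\|_\infty\leq4$. In Case II, Lemmas~\ref{poincare} and~\ref{lambda} give $\gamma\tp K\gamma=O(\gamma\tp\Sigma_s\gamma)$ for all $\gamma$. If $\|\Gamma\gamma\|_\infty\leq1$ then $\gamma\tp\Sigma_s\gamma\leq\sum_uk_u|\gamma_u|$, and hence $\sum_u\pi_u\gamma_u^2=O(1)$. Since $\Gamma_{vv}\geq1/2$ and $\Gamma_{vu}=O(\pi_u)$ for $u\neq v$, it follows that $\|\gamma\|_\infty=O(1)$.

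By \eqref{close} we have $\|\Gamma\one-r\one\|_\infty=O(1)$, which gives the bound on $\Gamma^{-1}\one$. Finally,
\[
A_{vu}=\sum_y\nu_v(y)\,(y-v)_u/k_u=O(r/M+\eta)=O(\varepsilon/r).\qedhere
\]
\end{proof}

\subsection{A recurrence}

Let $\cD$ be the set of integer vectors $a$ with $0\leq a\leq\kvec$ and $|a|$ divisible by $r$. For $j\geq0$ let $\cD_j=\{a\in\cD:|a|\leq jr\}$. A pair $(a,v)$ is \emph{active} if $a\in\cD$ and $a_v<k_v$. For an integer vector $a\geq0$, put
\[
p(a)=[z^{\kvec-a}]\,\Phi(z),\qquad\theta(a)=\prod_v\frac{k_v(k_v-1)\cdots(k_v-a_v+1)}{k_v^{a_v}} .
\]
Until further notice we take $s<1$, so that $p$ is positive on $\cD$. The function to be estimated is
\[
h(a)=\frac{p(a)}{p(0)\,\theta(a)}\qquad(a\in\cD).
\]
Differentiating $\Phi$ with respect to $z_v$ gives $(k_v-a_v)\,p(a)=k_v\sum_y\nu_v(y)\,p(a+y)$. So every active pair satisfies
\begin{equation}\label{rec}
h(a)=\sum_y\nu_v(y)\,\theta_v(a,y)\,h(a+y),\qquad\text{where}\quad\theta_v(a,y)=\frac{\theta(a+y)}{\theta(a+v)}\in[0,1].
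\end{equation}
Here only multisets $y$ containing $v$ occur. If $a+y\notin\cD$ then $\theta(a+y)=0$, and terms with this factor are read as zero.

The linear approximation to $1-\theta_v(a,y)$ is
\[
\psi_v(a,y)=\psi(y)+\sum_u\frac{a_u(y-v)_u}{k_u},\qquad\text{where}\quad\psi(y)=\sum_u\frac{y_u(y_u-1)}{2k_u}.
\]

\begin{lemma}\label{collide}
If $(a,v)$ is active and $a\in\cD_j$ with $j\geq1$, then $1-\theta_v(a,y)\leq\psi_v(a,y)$ and
\begin{align*}
\sum_y\bar\nu_v(y)\,(|y|/r)^2\,\psi_v(a,y)&=O(\varepsilon j),\\
\sum_y\bar\nu_v(y)\,\bigl|1-\theta_v(a,y)-\psi_v(a,y)\bigr|&=O(\varepsilon^2j^2).
\end{align*}
\end{lemma}

\begin{proof}
Consider the list of numbers $\xi=(a_u+b)/k_u$, indexed by the pairs $(u,b)\neq(v,0)$ with $0\leq b<y_u$. Then $\theta_v=\prod(1-\xi)$ and $\psi_v=\sum\xi$. If $\psi^{(2)}$ is the sum of the products of pairs from the list, then
\[
0\leq\psi_v-(1-\theta_v)\leq\psi^{(2)}.
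\]
These are the Bonferroni inequalities when no entry exceeds $1$. Otherwise some entry equals $1$, and they are immediate.

For the terms with $|y|=r$, take $y=v+U$ and expose $U$ one vertex at a time. Each vertex adds one entry to the list, with conditional expectation at most $(|a|+r)/M$. So $\E\psi_v\leq2r^2j/M$ and $\E\psi^{(2)}\leq(2r^2j/M)^2$, as required.

Now let $y=ie$ with $i\geq2$, so that $\bar\nu_v(y)=iC^i\omega_e^{i-1}\nu_v^0(e)$. The list has fewer than $ir$ entries, and those at $u$ are at most $2rij/k_u$. We apply \eqref{omega}, bounding unused factors $\omega_e$ by $\omega_*$ so that the sums over $i$ converge. The contribution to the first sum is $O(r^2\eta j)$. In the second sum, pairs of entries at different vertices contribute $O(r^4\zeta j^2)$, and pairs at the same vertex with $i\geq3$ contribute $O(r^3\eta^2j^2)$. If $i=2$ then a pair at the same vertex $u$ has $u\neq v$ and product $a_u(a_u+1)/k_u^2$. These pairs contribute
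\[
O(\eta rj)\;\E\sum_{u\in U}\frac{a_u}{k_u}=O(\eta r^3j^2/M).
\]
The lemma now follows from \eqref{small}.
\end{proof}

\section{The switchings}\label{s:switch}

This section proves the following crude bound.

\begin{lemma}\label{harnack}
There is a constant $C_0\geq1$ such that $h(a+y)\leq C_0\,h(a)$ whenever $y$ is a multiset of size $r$ and $a,\,a+y\in\cD_{10\ell+\kmax}$.
\end{lemma}

Given $d\leq\kvec$, take $d_v$ labelled \emph{points} at each vertex $v$. Consider partitions $\cP$ of the points into \emph{cells} of size $r$. Each cell projects to a multiset of vertices. Colour the cells red and blue so that the red cells project to distinct elements of $\cA$. A blue cell has weight $1-s$, and a red cell with projection $e$ has weight $o_e/\omega_e$. Let $\wt(\cP)$ be the sum, over all such colourings, of the product of the cell weights, and let $Z(d)=\sum_{\cP}\wt(\cP)$. Expanding $\Phi$ gives
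\[
[z^d]\,\Phi(z)=\Phi(0)\left(\frac{(r-1)!}{M^{r-1}}\right)^{|d|/r}Z(d)\,\prod_v\frac{k_v^{d_v}}{d_v!}.
\]
With $d=\kvec-a-y$, Lemma~\ref{harnack} is therefore equivalent to
\begin{equation}\label{goal}
Z(d+y)=\Omega\left(\frac{M^{r-1}}{(r-1)!}\right)Z(d).
\end{equation}
Put $m'=|d|/r$, and note that $(m'/m)^{r-1}\geq1-r^2(10\ell+\kmax)/M\geq1/2$.

Call a partition \emph{good} if at most $2r\kmax$ of its cells contain two points at the same vertex. Given the red cells, the blue cells form a uniformly random partition of the remaining points, so the expected number of such cells is at most $r\kmax$. Hence the good partitions account for at least half of $Z(d)$.

For a cell $f$ with projection $e$, let $\hat w(f)=1-s+o_e/\omega_e$ if $e\in\cA$, and let $\hat w(f)=1-s$ otherwise. Then $\wt(\cP)\leq\hat w(f)\wt(\cP\setminus\{f\})$, with equality if no other cell has the same projection. On $\cA$ we have $\hat w=1+O(c/r)$ in Case I and $\hat w=\Theta(1)$ in Case II.

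Fix a good partition $\cP$ for $d$. An element of $\cA$ is \emph{free} if it is not the projection of a cell of $\cP$. A \emph{switching} takes the $r$ additional points belonging to $y$, which we call row $0$, and some cells of $\cP$, which we call rows $1,2,\ldots\,$. It repartitions their union into cells whose projections are free and distinct. If $O(r)$ cells are involved then, by the previous paragraph, the new partition has weight $\Omega(\wt(\cP))$.

\subsection{The switching in Case I}

We use the switching which exchanges the rows and columns of a square array, as in~\cite{KLW}. Choose $r-1$ cells of $\cP$ independently and uniformly, each with a uniformly random ordering. Together with row $0$, in a fixed order, they form an $r\times r$ array. Its columns will be the new cells.

As $\cP$ is good, the probability that two entries, not both in row $0$, lie at the same vertex is $O(r^4\kmax/M)$. A given column projects to a given $r$-set with probability at most $2\eta$. So the probability that some column projects to an edge of $X$, or to the same $r$-set as a cell of $\cP$, is at most $2r\eta(\xmax+\kmax)$. Both probabilities are $O(c)$, and thus at least $\frac12(m'r!)^{r-1}$ choices give a switching.

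In the reverse direction, the columns are the cells containing the points of row $0$, and they can be ordered in at most $(r-1)!^{\,r}$ ways. The ratio of the two counts is $(rm')^{r-1}/(2(r-1)!)$, which proves \eqref{goal}.

\subsection{The switching in Case II}

Here we use a large constant number of rows, and find the new cells with the next lemma. A \emph{common neighbour} of vertices $u,v$ in a hypergraph is an $(r-1)$-set which forms an edge with each of them.

\begin{lemma}\label{matching}
For $r\geq3$ and $\alpha>0$ there is $\mu>0$ such that the following holds for all large $N$ divisible by $r$. Let $G$ be a hypergraph on $N$ vertices, any two of which have at least $\alpha N^{r-1}$ common neighbours. Suppose that the edges have weights in $[\alpha N^{1-r},\alpha^{-1}N^{1-r}]$, and that all weighted degrees lie in $[1-\mu,1+\mu]$. Then $G$ has a perfect matching.
\end{lemma}

\begin{proof}
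We use two known results. The first is the absorption lemma of Lo and Markstr\"om~\cite[Lemma~1.1]{LM}, applied to a single edge. Under the common neighbour condition, for each $\mu>0$ it provides $\mu'>0$ and, when $N$ is large, a vertex set $V_0$ with $|V_0|\leq\mu N$ and $r\mid|V_0|$, such that $G[V_0\cup V_1]$ has a perfect matching whenever $V_1$ is disjoint from $V_0$, $|V_1|\leq\mu'N$ and $r\mid|V_1|$. The second is Kahn's form~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. It states that, for fixed $r$, if a hypergraph on $N$ vertices has a fractional perfect matching in which every pair of vertices lies in edges of total weight $o(1)$, then some matching covers all but $o(N)$ vertices.

Let $G'=G-V_0$ have $N'$ vertices. Its weighted degrees are $w_u=1+O(\mu)$, and any two of its vertices have at least $\alpha N^{r-1}/2$ common neighbours. For each pair with $w_u>w_v$, move total weight $(w_u-w_v)/N'$ from the edges $f+u$ to the edges $f+v$, spread evenly over the common neighbours $f$. This makes all weighted degrees equal. Each weight changes by $O(\mu N^{1-r})$, and so stays positive if $\mu$ is small. After rescaling we have a fractional perfect matching of $G'$ with pair weights $O(1/N)$. So a matching covers all but $o(N)$ vertices of $G'$, and $V_0$ absorbs the rest.
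\end{proof}

Choose $n_1$ cells of $\cP$ independently and uniformly, where $n_1$ is a large constant, and let $N=r(n_1+1)$. Define $G$ on the $N$ entries of the rows as follows. Its edges are the $r$-sets which meet each row at most once and have a free projection $e$. Such an edge has weight $(r-1)!\,N^{1-r}\lambda_e/\omega_e$.

The vertex of a random point of a random cell has law within total variation distance $O(|a+y|/M)$ of $\pi$. Also, $v+U$ is in $\cA$ but not free with probability at most $\eta\kmax=\omega_*$. Therefore, conditional on the row of an entry at the vertex $v$, its expected weighted degree is
\[
\sum_{e\in\cA,\,e\ni v}\frac{\omega_e}{k_v}\cdot\frac{\lambda_e}{\omega_e}+O\left(\frac1{n_1}+\omega_*+\frac{|a+y|}M\right),
\]
and the sum here equals $1$. Similarly, by (R2), conditional on the rows of two entries, their expected number of common neighbours is at least $\delta N^{r-1}/(2(r-1)!)$. Changing one of the other rows changes the weighted degree by $O(1/n_1)$ and the number of common neighbours by $O(N^{r-2})$. By the bounded differences inequality, $G$ satisfies the hypotheses of Lemma~\ref{matching}, for some $\alpha=\alpha(r,\delta)$, with probability $1-O(n_1^2\ee^{-\Omega(n_1)})$. Since $\cP$ is good, with probability $1-O(n_1^2\kmax/M)$ no two entries lie at the same vertex, except possibly within row $0$.

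Taking $n_1$ large and then $c$ small, both events hold for at least $\frac12(m')^{n_1}$ choices. For each of these, fix a perfect matching of $G$. Its edges have distinct free projections, so it defines a switching. The points of row $0$ lie in $r$ different new cells, so a given partition arises from $O(m^{n_1+1-r})$ of these switchings. The ratio of the two counts is $\Omega(m^{r-1})$. This proves \eqref{goal} and completes the proof of Lemma~\ref{harnack}.

\section{Stability of the recurrence}\label{s:stable}

For $f:\cD\to\R$, let $L_j(f)$ be the Lipschitz constant of $f$ on $\cD_j$ with respect to the $1$-norm. A \emph{swap} is a move $a\mapsto a+v-u$ with $u\neq v$. An \emph{addition} is a move $a\mapsto a+y$, where $y$ is a multiset of size $r$. Any two points of $\cD_j$ are joined within $\cD_j$ by swaps and additions whose lengths add up to their distance. So to bound $L_j(f)$ we need only consider these moves. Two observations will be used repeatedly.
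\begin{itemize}
\item If $a$ and $a'=a+v-u$ lie in $\cD$, then $(a,v)$ and $(a',u)$ are active, and $a+v=a'+u$.
\item The results of any two additions at the same point are joined by at most $r$ swaps.
\end{itemize}

For an active pair $(a,v)$, define
\[
\cL_vf(a)=\sum_{|y|\leq\ell r}\nu_v(y)\,\theta_v(a,y)\,\bigl(f(a+y)-f(a)\bigr).
\]
Let $\|\cL f\|_j$ be the maximum of $|\cL_vf(a)|$ over active pairs with $a\in\cD_j$.

If $a+ie\in\cD$ then $i\leq\kmax$. So for $a\in\cD_{10\ell}$, Lemma~\ref{harnack} and \eqref{tail} show that the terms of \eqref{rec} with $|y|>\ell r$ contribute $O(2^{-\ell})h(a)=O(\varepsilon^2)h(a)$. Put $\kappa_v=\sum_y\nu_v(y)\psi(y)$, so that $\sum_y\nu_v(y)\psi_v(a,y)=\kappa_v+(Aa)_v$. For $a\in\cD_j$ with $1\leq j\leq10\ell$, the recurrence and Lemma~\ref{collide} give
\begin{equation}\label{Lh}
\frac{\cL_vh(a)}{h(a)}=\kappa_v+(Aa)_v+O(\varepsilon^2j^2)=O(\varepsilon j).
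\end{equation}
Our aim is to show that a function $f$ is nearly constant when $\cL f$ is small.

\subsection{A contraction in Case II}

For a multiset $y$ of size $r$, let $W(y)=1-s+s\lambda_y/\omega_y$ if $y\in\cA$, and let $W(y)=1-s$ otherwise. Then $W=O(1)$, and $W=\Omega(1)$ on $\cA$. The measures $P_v=W\nu_v^0$ and $P=\sum_v\pi_vP_v=W\nu^0/m$ are probability measures. For $g:\cD\to\R$, put
\[
\cE_j(g)=\max\,\Bigl|\sum_yP_v(y)\,\theta_v(a,y)\,\bigl(\ee^{g(a+y)-g(a)}-1\bigr)\Bigr|,
\]
the maximum being over active pairs with $a\in\cD_j$. The next proof is modelled on the martingale proof of the Choquet--Deny theorem~\cite{CD} on harmonic functions on abelian groups.

\begin{lemma}\label{liouville}
In Case II, for every $C_1$ there is an integer $T=T(r,\delta,C_1)\geq1$ such that, if $M\geq T$, $1\leq j\leq8\ell$ and $L_{j+T}(g)\leq C_1$, then
\[
L_j(g)\leq\tfrac18L_{j+T}(g)+T\,\cE_{j+T-1}(g).
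\]
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each $T$, with any value of $c\leq1$, and let $T\to\infty$. Put $L=L_{j+T}(g)$. Then $L/8<L_j(g)\leq L\leq C_1$ and $\cE_{j+T-1}(g)\leq L/T$. Extend $g$ from $\cD_{j+T}$ to an $L$-Lipschitz function on $\mathbb{Z}^V$. Since $\kmax/M\leq M^{-1/r}$, we can choose integers $\tau\to\infty$ with $\tau=o(T)$ and $\tau^2(\ell+\tau)\kmax/M=o(1)$.

As in the proof of Lemma~\ref{collide}, $\sum_yP_v(y)(1-\theta_v(a,y))=O((|a|+1)/M)$. So all active pairs with $a\in\cD_{j+\tau+2}$ satisfy
\begin{equation}\label{harm}
\sum_yP_v(y)\,\ee^{g(a+y)-g(a)}=1+o(L/\tau).
\end{equation}
The vertices $v$ for which $(a,v)$ is not active have total $\pi$-measure at most $|a|/M$. Hence \eqref{harm} also holds with $P$ in place of $P_v$.

Each random multiset below has, given the past, bounded density with respect to independent samples from $\pi$. So with probability $1-o(1/\tau)$, the $O(\tau)$ random vertices that we add to a starting point are distinct and lie outside its support. In that event the points we use lie in $\cD$. For random variables, we write $Y\approx Y'$ to mean $\E|Y-Y'|=o(L)$.

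\medskip\noindent\emph{Step 1: a martingale.}
Fix $a\in\cD_{j+1}$. Run a Markov chain from $a^{(0)}=a$, which moves from $a^{(i)}$ to $a^{(i)}+y$ with probability proportional to $P(y)\exp(g(a^{(i)}+y))$. Independently, let $b=u_1+\cdots+u_r$ be a sum of independent samples from $\pi$, and put
\[
Y_i=\exp\bigl(g(a^{(i)}+b)-g(a^{(i)})\bigr)-1=O(L).
\]
Applying \eqref{harm} for $P$ at $a^{(i)}$ and at $a^{(i)}+b$ gives
\[
\E\,\bigl|\E(Y_{i+1}\mid b,a^{(0)},\ldots,a^{(i)})-Y_i\bigr|=o(L/\tau)\qquad(i<\tau).
\]
Consequently $\E|Y_0|\leq\E|Y_i|+o(L)$ for $i\leq\tau$, and $\sum_{i<\tau}\E(Y_{i+1}-Y_i)^2=O(L^2)$. Fix $i<\tau$ with $Y_{i+1}\approx Y_i$, and put $a^*=a^{(i)}$ and $\tilde g(z)=g(a^*+z)-g(a^*)$. The transition probabilities are within a constant factor of $P$. Therefore
\begin{equation}\label{add}
\tilde g(b+y)\approx\tilde g(b)+\tilde g(y),
\end{equation}
where $y$ has law $P$ and is independent of $(a^*,b)$. This remains true for any pair $(b,y)$, independent of $a^*$, whose law has bounded density with respect to the one just described.

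\medskip\noindent\emph{Step 2: $\tilde g$ is nearly linear.}
Fix $l\leq r$, and write $u=u_l$ and $b=b'+u$. Let $u'$ be a new sample from $\pi$. Given $u$ and $u'$, let $U^*$ have the law of $U$ reweighted in proportion to $W(u+U)W(u'+U)$. The normalising constant is $\Omega(1)$, by (R2). So \eqref{add} applies to $(b'+u,\,u'+U^*)$ and to $(b'+u',\,u+U^*)$. These two pairs have the same sum, whence
\[
\tilde g(b'+u)-\tilde g(b'+u')\approx\tilde g(u+U^*)-\tilde g(u'+U^*).
\]
Let $\phi_u$ be the expectation of the right side given $a^*$ and $u$. Taking expectations given $a^*,u_1,\ldots,u_l$, we obtain
\[
\E(\tilde g(b)\mid a^*,u_1,\ldots,u_l)-\E(\tilde g(b)\mid a^*,u_1,\ldots,u_{l-1})\approx\phi_{u_l}.
\]
Sum over $l$, and add $\E(\tilde g(b)\mid a^*)/r$ to each coordinate of $\phi$. The result is a vector $\phi$, depending only on $a^*$, with $\|\phi\|_\infty=O(L)$ and $\tilde g(b)\approx\phi\cdot b$. Since $W=O(1)$, we also have $\tilde g(y)\approx\phi\cdot y$.

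\medskip\noindent\emph{Step 3: the linear part vanishes.}
Since $y_vP(y)=r\pi_vP_v(y)$, it follows from \eqref{harm} that
\[
\E\bigl((\ee^{\tilde g(y)}-1)\,\phi\cdot y\bigr)=r\,\E\sum_v\pi_v\phi_v\sum_{y'}P_v(y')\bigl(\ee^{\tilde g(y')}-1\bigr)=o(L^2).
\]
Thus $\E((\ee^{\tilde g(y)}-1)\tilde g(y))=o(L^2)$. As $(\ee^x-1)x=\Omega(x^2)$ for bounded $x$, we get $\tilde g(y)\approx0$, and so $\phi\cdot y\approx0$. Lemma~\ref{poincare} now gives $\E\sum_v\pi_v|\phi_v|=o(L)$. Hence $\tilde g(b)\approx0$, so $Y_i\approx0$ and $Y_0\approx0$. We have proved that
\begin{equation}\label{flat}
g(a+b)\approx g(a),\quad\text{uniformly for }a\in\cD_{j+1}.
\end{equation}

\medskip\noindent\emph{Step 4: individual moves.}
Let $(a,v)$ be active with $a\in\cD_j$, and put $z=a+v$. Let $U'$ be an independent copy of $U$, and let $u$ be an independent sample from $\pi$. By \eqref{flat},
\[
g(z+U)\approx g(z+U+U'+u)\approx g(z+U').
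\]
So $g(z+U)\approx\E g(z+U)$, and then \eqref{harm} gives $g(a)=\E g(z+U)+o(L)$. The main term depends only on $a+v$. Therefore every swap in $\cD_j$ changes $g$ by $o(L)$. By \eqref{flat}, at each point of $\cD_{j-1}$ some addition changes $g$ by $o(L)$, and hence all of them do. So $L_j(g)=o(L)$, a contradiction.
\end{proof}

\subsection{The stability estimate}

\begin{lemma}\label{stable}
There are constants $T\geq0$ and $\rho>1$, and numbers $\alpha_1,\ldots,\alpha_{2\ell}\geq0$ with $\sum_i\alpha_i\rho^i\leq1/2$, such that for every $f:\cD\to\R$ and $1\leq j\leq8\ell$,
\begin{equation}\label{stab}
L_j(f)\leq\sum_{i=1}^{2\ell}\alpha_iL_{j+i}(f)+O(\|\cL f\|_{j+T}).
\end{equation}
In Case I we may take $T=0$ and $\rho=2C_0^2$. In Case II we have $L_{10\ell}(\log h)=O(1)$, and \eqref{stab} also holds with $\log h$ in place of $f$ and $(\cL h)/h$ in place of $\cL f$.
\end{lemma}

\begin{proof}
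\emph{Case I.} Define $\cL^0$ in the same way as $\cL$, using $\nu^0$. For an active pair with $a\in\cD_j$,
\[
\cL_v^0f(a)=\bigl(\bar f(a+v)-f(a)\bigr)\,\E\,\theta_v(a,v+U),
\]
where $\bar f(z)$ is the average of $f(z+U)$ weighted by $\theta(z+U)$. The expectation is at least $1/2$, so $|f(a)-\bar f(a+v)|\leq2\|\cL^0f\|_j$. By our two observations, a swap in $\cD_j$ changes $f$ by at most $4\|\cL^0f\|_j$, and an addition changes it by at most $(4r+2)\|\cL^0f\|_j$. Hence $L_j(f)\leq5\|\cL^0f\|_j$. Now compare $\cL^0$ with $\cL$, using \eqref{tail}, \eqref{closeI} and $|f(a+y)-f(a)|\leq irL_{j+i}(f)$ for $|y|=ir$. We get \eqref{stab} with $\alpha_1=O(c)$ and $\alpha_i=O(ri^2(C\omega_*)^{i-1})$ for $i\geq2$. Since $r\omega_*\leq c$, the condition on $\sum_i\alpha_i\rho^i$ holds when $c$ is small.

\emph{Case II.} Let $(a,v)$ be active with $a\in\cD_{10\ell}$. By Lemma~\ref{harnack}, $h(a+ie)\leq C_0^{i-1}h(a+e)$. So \eqref{rec} and \eqref{tail} show that $h(a)=O(h(a+y))$ for some multiset $y$ of size $r$ containing $v$. If $a'=a+v-u$ then $a+y$ is also obtained from $a'$ by an addition, and so $h(a)=O(h(a'))$. Thus $\log h$ changes by $O(1)$ under every swap, and under some addition at each point. It follows that $L_{10\ell}(\log h)\leq C_1$ for a constant $C_1$.

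Take $T$ from Lemma~\ref{liouville} and put $\rho=2^{1/T}$. We may assume that $T\leq\ell$. Let $\mu_i=\max_v\sum_{|y|=ir}|\nu_v(y)-P_v(y)|$. Then $\mu_1=O(\omega_*)$, and \eqref{tail} bounds $\mu_i$ for $i\geq2$. By Lemma~\ref{harnack}, $g=\log h$ satisfies
\[
\cE_{j+T-1}(g)\leq\|(\cL h)/h\|_{j+T}+\sum_{i=1}^{\ell}\mu_i\,C_0^i\,ir\,L_{j+T+i}(g).
\]
Substituting into Lemma~\ref{liouville} gives the inequality for $\log h$, with $\sum_i\alpha_i\rho^i\leq\frac14+O(c)$. For a general $f$, apply Lemma~\ref{liouville} to $g=\xi f$, divide by $\xi$ and let $\xi\downarrow0$. The same comparison of $P_v$ with $\nu_v$ then gives \eqref{stab}.
\end{proof}

We iterate \eqref{stab} by means of the following observation. Suppose that non-negative numbers $L_j$ satisfy $L_j\leq\sum_{i\leq2\ell}\alpha_iL_{j+i}+Ej^b$ for $1\leq j\leq J$, where $\sum_i\alpha_i\rho^i\leq3/4$ and $b\in\{1,3\}$. Then
\begin{equation}\label{iterate}
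L_j\leq O(Ej^b)+\max_{J<i\leq J+2\ell}\rho^{j-i}L_i\qquad(1\leq j\leq J).
\end{equation}
Indeed, let $L^*$ be the maximum of $\rho^{j-i}L_i$ over $j\leq i\leq J+2\ell$. Either it is attained with $i>J$, or $L^*\leq\frac34L^*+E\max_{i\geq j}\rho^{j-i}i^b$.

\begin{lemma}\label{first}
If $a\in\cD_j$ and $1\leq j\leq4\ell$ then $h(a)=1+O(r\varepsilon j^2)$.
\end{lemma}

\begin{proof}
Note that $h(0)=1$ and that $r\varepsilon\ell^2$ is small. We use \eqref{iterate} with $J=8\ell$.

In Case I, \eqref{Lh} gives $\|\cL h\|_j=O(\varepsilon j)(1+rjL_j(h))$. The term involving $L_j(h)$ can be moved to the left side of \eqref{stab}, at the cost of a factor $3/2$ on the right. By Lemma~\ref{harnack}, $L_i(h)\leq C_0^i$ for $i\leq10\ell$. As $\rho=2C_0^2$, the last term of \eqref{iterate} is at most $2^{-4\ell}$ when $j\leq4\ell$. So $L_j(h)=O(\varepsilon j)$.

In Case II, Lemma~\ref{stable} and \eqref{Lh} give $L_j(\log h)=O(\varepsilon j+\rho^{-4\ell})=O(\varepsilon j)$.
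\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{robust}}\label{s:proof}

\subsection{Cases I and II}

We first find the leading correction to $h$.

\begin{lemma}\label{second}
There is a vector $\beta$ with $\|\beta\|_\infty=O(\varepsilon)$ such that $Q(a)=\frac12a\tp Ba+\beta\cdot a$ satisfies
\[
h(a)=1+Q(a)+O(r^2\varepsilon^2j^4)\qquad(a\in\cD_j,\ 1\leq j\leq\ell).
\]
\end{lemma}

\begin{proof}
Put $\chi_v=\frac12\sum_y\nu_v(y)\,y\tp By$ and $\beta=\Gamma^{-1}(\kappa-\chi)$. By Lemma~\ref{collide}, $\kappa_v=O(\varepsilon)$. By Lemma~\ref{matrix} and \eqref{close},
\[
\chi_v=\tfrac12\,\E(U\tp BU)+O(\varepsilon).
\]
The first term is $O(r\varepsilon)$ and does not depend on $v$. So the bounds on $\Gamma^{-1}$ and $\Gamma^{-1}\one$ give $\|\beta\|_\infty=O(\varepsilon)$.

By construction,
\[
\sum_y\nu_v(y)\bigl(Q(a+y)-Q(a)\bigr)=(\Gamma Ba)_v+(\Gamma\beta)_v+\chi_v=(Aa)_v+\kappa_v .
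\]
If $a\in\cD_j$ and $|y|=ir$ then $Q(a+y)-Q(a)=O(r\varepsilon ji^2)$. Hence Lemma~\ref{collide} and \eqref{tail} give $\cL_vQ(a)=\kappa_v+(Aa)_v+O(r\varepsilon^2j^2)$. On the other hand, \eqref{Lh} and Lemma~\ref{first} give $\cL_vh(a)=\kappa_v+(Aa)_v+O(r\varepsilon^2j^3)$ for $j\leq4\ell$.

Thus $f=h-1-Q$ satisfies $\|\cL f\|_j=O(r\varepsilon^2j^3)$ for $j\leq4\ell$. Also $L_{4\ell}(f)=O(1)$, by Lemma~\ref{first}. Applying Lemma~\ref{stable} and \eqref{iterate} with $J=2\ell$, we find that $L_j(f)=O(r\varepsilon^2j^3+\rho^{-\ell})=O(r\varepsilon^2j^3)$ for $j\leq\ell$. Since $f(0)=0$, the lemma follows.
\end{proof}

We now differentiate with respect to $s$. From $\log\Phi=\sum_y\nu(y)(z^y-1)$ we obtain
\[
\frac{d}{ds}\log p(0)=\sum_y\dot\nu(y)\bigl(\theta(y)h(y)-1\bigr).
\]
With $f=h-1-Q$, write
\[
\theta h-1=(Q-\psi)+(\theta-1+\psi)+(\theta-1)Q+\theta f .
\]
To bound the last three terms, note that $\theta(y)=\theta_v(0,y)$ and $\psi(y)=\psi_v(0,y)$ for each vertex $v$ of $y$, and that $|\dot\nu(y)|\leq m\sum_v\pi_v|\dot\nu_v(y)|$. By Lemma~\ref{collide}, the second term contributes $O(m\varepsilon^2)$ and the third contributes $O(mr\varepsilon^2)$. By Lemma~\ref{second} and \eqref{close}, the part of the fourth term with $|y|\leq\ell r$ contributes $O(mr\varepsilon^2)$. By Lemma~\ref{harnack} and \eqref{tail}, its remaining part contributes $O(m2^{-\ell})$.

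The first term is $-\frac12y\tp\Sigma_s^{-1}y$ plus a linear function of $y$. By \eqref{moments}, the linear function contributes nothing, and
\[
\frac{d}{ds}\log p(0)=-\frac12\operatorname{tr}\Bigl(\Sigma_s^{-1}\frac{d\Sigma_s}{ds}\Bigr)+O(M\varepsilon^2)
=-\frac12\,\frac{d}{ds}\log\det\Sigma_s+O\Bigl(\frac{r^4\kmax}{M}\Bigr).
\]
This holds uniformly for $0\leq s<1$. Both $p(0)$ and $\det\Sigma_s$ are continuous on $[0,1]$. Hence the values of $p(0)\sqrt{\det\Sigma_s}$ at $s=0$ and $s=1$ differ by a factor $\exp(O(r^4\kmax/M))$.

At $s=0$ we have $\det\Sigma_0=r\prod_vk_v$, and Stirling's formula gives
\[
p(0)=\frac{\ee^{-m}m^m}{m!}\cdot\frac{M!}{M^M}\prod_v\frac{k_v^{k_v}}{k_v!}
=\sqrt r\;\ee^{O(1/m)}\prod_v\frac{k_v^{k_v}\ee^{-k_v}}{k_v!}.
\]
At $s=1$ we have $\Sigma_1=\Sigma$, and $p(0)=\ee^{-S}|\Hrkx|$ by \eqref{prob}. This proves the enumeration formula in Cases I and II.

To prove \eqref{avoid}, assume Case I. We now know that $p(0)>0$ at $s=1$, so Lemmas~\ref{harnack} and~\ref{first} hold there by continuity. Extracting the coefficient of $z^{\kvec}$ from $\Phi(z)\,o_ez^e/(1+o_ez^e)$ shows that a uniformly random element of $\Hrkx$ contains a given $e\in\cA$ with probability
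\[
\sum_{i\geq1}(-1)^{i-1}o_e^i\,\theta(ie)\,h(ie)=o_e\bigl(1+O(r\varepsilon+\omega_*)\bigr)=\omega_e\bigl(1+O(r\sigma)\bigr).
\]
So it avoids $e$ with probability $\exp(-\omega_e(1+O(r\sigma)))$. Every subset of $X$ also satisfies \eqref{hyp}. Forbidding the edges of $X$ one at a time gives \eqref{avoid}, and Theorem~\ref{main} is proved.

\subsection{The dense case}\label{s:dense}

Fix $c=c(r,\delta)$ as in Case II. It remains to prove Theorem~\ref{robust} when $\kmax\leq\kmin/\delta$ and $\kmax^r>cM^{r-1}$. Here all degrees are $\Theta(n^{r-1})$, and Lemma~\ref{lambda} shows that $\omega_e$, $\lambda_e$ and $1-\lambda_e$ are all $\Theta(1)$. We use Fourier inversion, as in~\cite{GIMM}. By \eqref{prob},
\[
\ee^{-S}|\Hrkx|=(2\pi)^{-n}\int_{(\R/2\pi\mathbb{Z})^n}\varphi(\gamma)\,d\gamma,\qquad
\varphi(\gamma)=\ee^{-\ii\gamma\cdot\kvec}\prod_{e\in\cA}\bigl(1-\lambda_e+\lambda_e\ee^{\ii\gamma\cdot e}\bigr).
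\]
All eigenvalues of $\Sigma$ are $\Theta(n^{r-1})$: the lower bound comes from Lemma~\ref{poincare} and the upper bound from the row sums.

The function $\varphi$ is invariant under translation by the $r$ multiples of $(2\pi/r)\one$. If $\gamma$ is at Euclidean distance $D$ from the nearest of these points, then the last part of Lemma~\ref{poincare} gives $|\varphi(\gamma)|\leq\exp(-\Omega(n^{r-1}D^2))$. Let $\mathcal{B}$ be the ball $\|\gamma\|_2^2\leq C'n^{2-r}\log n$. Since $\det\Sigma=\ee^{O(n\log n)}$, for a large constant $C'$ the region outside the $r$ translates of $\mathcal{B}$ contributes $O(n^{-n})(\det\Sigma)^{-1/2}$ to the integral.

On $\mathcal{B}$, Taylor's theorem gives
\[
\log\varphi(\gamma)=-\tfrac12\gamma\tp\Sigma\gamma+\ii R_3+O(R_4),\qquad
R_3=\sum_{e\in\cA}c_e(\gamma\cdot e)^3,\quad R_4=n^{r-1}\sum_v\gamma_v^4,
\]
where the $c_e$ are real and bounded. Now let $\gamma$ be a centred Gaussian vector with covariance $\Sigma^{-1}$. Each coordinate has variance $O(n^{1-r})$, so $\P(\gamma\notin\mathcal{B})=O(1/n)$ and $\E R_4=O(n^{2-r})$. On $\mathcal{B}$ we have $R_4=O(\log^2n)$, while
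\[
\P(R_4>1)\leq\sum_v\P(|\gamma_v|>n^{-r/4})\leq\ee^{-\Omega(\sqrt n)}.
\]
The function $R_3$ is odd. Each of its partial derivatives is a sum of $O(n^{r-1})$ terms with $L^2$ norm $O(n^{1-r})$. So the Gaussian Poincar\'e inequality gives $\E R_3^2=O(n^{1-r})\,\E\|\nabla R_3\|_2^2=O(n^{2-r})$. By the symmetry of $\mathcal{B}$,
\[
\E\bigl(1_{\mathcal{B}}\,\ee^{\ii R_3+O(R_4)}\bigr)=\E(1_{\mathcal{B}}\cos R_3)+O(1/n)=1+O(1/n).
\]
Therefore $\ee^{-S}|\Hrkx|=(1+O(1/n))\,r\,(2\pi)^{-n/2}(\det\Sigma)^{-1/2}$. By Stirling's formula, the product in \eqref{F} is $(2\pi)^{-n/2}\exp(O(n^{2-r}))$. Since $1/n\leq\kmax/M$, Theorem~\ref{robust} follows. \qed

\section{Some applications}\label{s:apps}

In this section $r\geq3$ and $\delta>0$ are fixed, and $n\to\infty$.

\subsection{Regular factors}

For a $d$-regular hypergraph $G$, let $R(G)$ be the matrix whose $(u,v)$ entry is $1/d$ times the number of edges containing both $u$ and $v$. In this setting the formula is explicit.

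\begin{corollary}\label{factors}
Let $G$ be a $d$-regular hypergraph on $n$ vertices, any two of which have at least $\delta n^{r-1}$ common neighbours. If $1\leq k\leq(1-\delta)d$ and $r$ divides $kn$, then the number of $k$-regular spanning subhypergraphs of $G$ is
\[
\frac{r\,\ee^{O(1/n)}}{\sqrt{\det R(G)}}\left(\frac{d^d}{k^k(d-k)^{d-k}}\right)^{n/r}\left(\frac{k^k\ee^{-k}}{k!\,\sqrt{1-k/d}}\right)^{n}.
\]
\end{corollary}

\begin{proof}
Take $\cA$ to be the edge set of $G$. By concavity $\lambda_e=k/d$, so $\Sigma=k(1-k/d)R(G)$. Since $d=\Theta(n^{r-1})$, conditions (R1) and (R2) hold with a suitable constant, and Theorem~\ref{robust} applies.
\end{proof}

\subsection{Perfect matchings in Dirac hypergraphs}

For $1\leq j<r$, the \emph{minimum $j$-degree} of a hypergraph is the least number of edges containing a set of $j$ vertices. Let $\alpha_j(r)$ be the asymptotic Dirac threshold. That is, the least minimum $j$-degree which forces a perfect matching is $(\alpha_j(r)+o(1))\binom{n-j}{r-j}$ when $r$ divides $n$.

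\begin{corollary}\label{dirac}
Suppose that $r$ divides $n$, and let $G$ have $n$ vertices and minimum $j$-degree at least $(\alpha_j(r)+\delta)\binom{n-j}{r-j}$. Then $G$ has
\[
\bigl(1+O(1/n)\bigr)\,\frac{r\,\ee^{S-n}}{\sqrt{\det\Sigma}}
\]
perfect matchings, where $S$ and $\Sigma$ are defined with $\kvec=\one$ and with $\cA$ the edge set of $G$.
\end{corollary}

\begin{proof}
Kwan, Safavi and Wang~\cite[Section~3.1]{KSW} proved that such a hypergraph has a fractional perfect matching in which every edge has weight $\Theta(n^{1-r})$. This gives (R1). Since $\alpha_j(r)\geq1/2$ (see~\cite[Section~2.1]{KSW}), every vertex has degree at least $(\frac12+\delta)\binom{n-1}{r-1}$, which gives (R2). Now apply Theorem~\ref{robust}.
\end{proof}

\subsection{Perfect matchings in random regular hypergraphs}

The next formula follows from the work of Cooper, Frieze, Molloy and Reed~\cite{CFMR} when $k$ is constant. For fixed $r$, it was extended to $k=o(n^{1/2})$ in~\cite{AG}. We show that it persists up to constant density.

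\begin{corollary}
Suppose that $r$ divides $n$ and $2\leq k\leq(1-\delta)\binom{n-1}{r-1}$. The number $Y$ of perfect matchings in a uniformly random $k$-regular hypergraph on $n$ vertices satisfies
\[
\E Y=\sqrt r\,\left(k\left(\frac{k-1}k\right)^{(r-1)(k-1)}\right)^{n/r}\exp\left(\frac{r-1}2+O\left(\frac1n\right)\right).
\]
\end{corollary}

\begin{proof}
Let $G$ be the complete hypergraph, and put $d=\binom{n-1}{r-1}$ and $\xi=(1-1/k)^{k-1}$. The matrix $R(G)$ has the eigenvalue $r$ once, and its other eigenvalues equal $(n-r)/(n-1)$. So $\det R(G)=r\,\ee^{1-r+O(1/n)}$. Also $d^d/(d-1)^{d-1}=d\,\ee^{1+O(1/d)}$, and $n/d=O(1/n)$. By Corollary~\ref{factors}, $G$ has
\[
\sqrt r\;\ee^{(r-1)/2+O(1/n)}\,(\ee d)^{n/r}\,\ee^{-n}
\]
perfect matchings. Let $X$ be one of them. The spectral norm of $R(G-X)-R(G)$ is $O(1/d)$, so the two determinants agree up to a factor $\ee^{O(1/n)}$. Apply Corollary~\ref{factors} to $G-X$ with degree $k-1$, and to $G$ with degree $k$. The ratio of the two counts, which is the probability of containing $X$, equals
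\[
\ee^{O(1/n)}\left(\frac{k}{\ee d\,\xi}\right)^{n/r}(\ee\,\xi)^n .
\]
The product of the last two displays is $\E Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} H.\,S.~Aldosari and C.~Greenhill, Enumerating sparse uniform hypergraphs with given degree sequence and forbidden edges, \emph{European J. Combin.} {\bf 77} (2019), 68--77.

\bibitem{BH} A.~Barvinok and J.\,A.~Hartigan, Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes, \emph{Adv. in Appl. Math.} {\bf 45} (2010), 252--289.

\bibitem{BG} V.~Blinovsky and C.~Greenhill, Asymptotic enumeration of sparse uniform linear hypergraphs with given degrees, \emph{Electron. J. Combin.} {\bf 23}(3) (2016), \#P3.17.

\bibitem{CD} G.~Choquet and J.~Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{C. R. Acad. Sci. Paris} {\bf 250} (1960), 799--801.

\bibitem{CFMR} C.~Cooper, A.~Frieze, M.~Molloy and B.~Reed, Perfect matchings in random $r$-regular, $s$-uniform hypergraphs, \emph{Combin. Probab. Comput.} {\bf 5} (1996), 1--14.

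\bibitem{EJKO} A.~Espuny D\'{\i}az, F.~Joos, D.~K\"uhn and D.~Osthus, Edge correlations in random regular hypergraphs and applications to subgraph testing, \emph{SIAM J. Discrete Math.} {\bf 33} (2019), 1837--1863.

\bibitem{GIMM} C.~Greenhill, M.~Isaev, T.~Makai and B.\,D.~McKay, Degree sequences of sufficiently dense random uniform hypergraphs, \emph{Combin. Probab. Comput.} {\bf 32} (2023), 183--224.

\bibitem{Kahn} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} {\bf 8} (1996), 149--157.

\bibitem{KLW} N.~Kam\v{c}ev, A.~Liebenau and N.~Wormald, Asymptotic enumeration of hypergraphs by degree sequence, \emph{Advances in Combinatorics} (2022), Paper No.~1.

\bibitem{KVV} I.~Kryven, R.~Versendaal and M.~de Vries, Unified framework for asymptotically uniform iterative construction of generalised random graphs with local constraints, arXiv:2608.07239.

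\bibitem{KLP} G.~Kuperberg, S.~Lovett and R.~Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} {\bf 27} (2017), 919--972.

\bibitem{KSW} M.~Kwan, R.~Safavi and Y.~Wang, Counting perfect matchings in Dirac hypergraphs, arXiv:2408.09589.

\bibitem{LW} A.~Liebenau and N.~Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, \emph{J. Eur. Math. Soc.} {\bf 26} (2024), 1--40.

\bibitem{LM} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} {\bf 31} (2015), 679--712.

\bibitem{McC} P.~McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, \emph{J. Stat. Comput. Simul.} {\bf 84} (2014), 404--414.

\bibitem{McK} B.\,D.~McKay, Asymptotics for symmetric 0--1 matrices with prescribed row sums, \emph{Ars Combin.} {\bf 19A} (1985), 15--25.

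\end{thebibliography}

\end{document}
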